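\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{lm}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmN}{Theorem N}
\newtheorem*{thmMW}{Theorem MW}

\newcommand{\Wu}{W^{u}_{\mathrm{loc}}}
\newcommand{\Ws}{W^{s}_{\mathrm{loc}}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\title[Invariant area or mixed dynamics]
{Invariant area or mixed dynamics at homoclinic bifurcations of $2$-dimensional reversible maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider one-parameter families of $2$-dimensional reversible maps in which homoclinic orbits to a symmetric saddle are born. For real analytic families we prove an alternative: either all the maps preserve an analytic area element near the homoclinic contour, or the bifurcation value is accumulated by Newhouse intervals where, generically, infinitely many sinks, sources and elliptic orbits coexist. The tangency may be symmetric or not, of any finite order, and may unfold with zero speed. We also obtain mixed dynamics in generic smooth unfoldings. This covers the symmetric quadratic and cubic tangencies, the two cases of the Reversible Mixed Dynamics Conjecture that had remained open for families.
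\end{abstract}

\maketitle

\section{Introduction}

A single homoclinic tangency of a surface diffeomorphism is removed by a small perturbation, but new ones keep appearing. Newhouse \cite{N79} showed that near any such map there are open sets, the \emph{Newhouse regions}, in which maps with tangencies are dense. Their counterparts in one-parameter families are the \emph{Newhouse intervals}. If the saddle is dissipative, generic maps in these sets have infinitely many sinks \cite{GaS73,N74,Rob83}. If both contracting and expanding saddles take part, infinitely many sinks and sources coexist and accumulate on each other \cite{GST97}. This is known as \emph{mixed dynamics}.

A diffeomorphism $f$ is \emph{reversible} if $R\circ f\circ R=f^{-1}$ for an involution $R$. An orbit is \emph{symmetric} if it is $R$-invariant. Symmetric periodic orbits behave as in conservative systems, while the others may attract or repel. A map has \emph{reversible mixed dynamics} (RMD) if it has infinitely many periodic orbits of each of the following six kinds, and the closures of the six sets have a common point: sinks, sources, symmetric elliptic orbits, symmetric saddles, and saddles with Jacobian less than $1$ and greater than $1$ in modulus. The following statement was proposed in \cite{DGGLS13}.

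\medskip
\noindent\textbf{RMD Conjecture.} \emph{In the Newhouse regions generated by symmetric homoclinic or heteroclinic tangencies, a generic $2$-dimensional reversible map has RMD.}
\medskip

In the $C^r$-topology, $2\le r\le\infty$, this is due to Gonchenko, Lamb, Rios and Turaev \cite{GLRT14}. That note also states the analytic version for regions attached to a symmetric wild hyperbolic set, with an outline of the proof. The problem for families is more rigid, since no further perturbation is allowed. It has been solved for general unfoldings of several heteroclinic cycles \cite{LS04,DGGLS13,GGS20}. For homoclinic tangencies to a symmetric saddle there are three cases of codimension one:
\begin{itemize}
\item[(a)] a symmetric quadratic tangency;
\item[(b)] a symmetric cubic tangency;
\item[(c)] a symmetric couple of non-symmetric quadratic tangencies.
\end{itemize}
Delshams, M.~Gonchenko, S.~Gonchenko and L\'azaro \cite{DGGL18} solved case (c) for a fixed point with positive multipliers, assuming that the Jacobian $J_1$ of the global map satisfies $|J_1|\ne1$. In cases (a) and (b) symmetry forces $|J_1|=1$. These two cases are listed as open in \cite{GGS21,GKSS}, where they are approached through symmetry-breaking bifurcations of H\'enon-like maps.

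We treat the three cases together, and for analytic families we remove all the non-degeneracy conditions. The main result, Theorem~\ref{th3}, says that an invariant area is the only obstruction to mixed dynamics when homoclinic orbits are born.

The proof does not rescale first return maps. Sinks come from dissipative saddles homoclinically related to the symmetric one, a device also used in \cite{GLRT14,DGGL18}. Elliptic orbits come from tangencies between symmetry lines, whose use for locating periodic orbits is classical \cite{D76}. The invariant area comes from an analytic argument of Liv\v sic type \cite{Liv72}. We also need to produce generic quadratic tangencies from degenerate ones. Takens \cite{T92} and Dujardin \cite{Duj} did this under conditions on the multipliers which fail for a symmetric saddle. We keep their idea that a non-zero slope of nearby leaves lowers the order of contact, but we obtain this slope from a second passage through the fold.

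Section~\ref{s2} states the hypotheses and Theorems~\ref{th1}--\ref{th5}. Section~\ref{s3} collects the tools. Theorems~\ref{th1}, \ref{th2} and \ref{th3} are proved in Sections~\ref{s4}, \ref{s5} and \ref{s6}. Section~\ref{s7} deals with heteroclinic cycles and the analytic topology, and Section~\ref{s8} gives explicit criteria.

\section{Setting and main results}\label{s2}

\subsection{The framework}

Let $f_\mu$ be a family of $R$-reversible diffeomorphisms of a surface, not necessarily orientable. The family (jointly in the point and in $\mu$) and $R$ are of class $C^r$, with $r\in\{4,5,\dots,\infty,\omega\}$.

Let an arc $W_\mu$ be tangent at $\mu=0$ to a curve, both depending $C^r$-smoothly on $\mu$. In coordinates where the curve is $\{y=0\}$, write
\[
W_\mu=\{(F(t,\mu),\varphi(t,\mu))\},
\]
with the tangency at $t=0$. The \emph{multiplicity} $h\ge2$ is the order of the zero of $\varphi(\cdot,0)$ at $t=0$. We say that the tangency \emph{bifurcates} if one of the following holds.
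\begin{itemize}
\item[(B1)] $r=\omega$ and $h<\infty$. For small $\mu\neq0$ the zeros of $\varphi(\cdot,\mu)$ near $0$ are simple, and their number $N_+$ for $\mu>0$ differs from their number $N_-$ for $\mu<0$.
\item[(B2)] $h=2$ and $\varphi_\mu(0,0)\ne0$. We call this a \emph{generic quadratic tangency}.
\item[(B3)] $h=3$, $\varphi(0,\mu)\equiv0$ and $\varphi_{t\mu}(0,0)\neq0$.
\end{itemize}
Condition (B2) describes the general unfolding in cases (a) and (c), and (B3) in case (b). Under (B2) and (B3) the zeros are also simple for $\mu\ne0$, with $\{N_+,N_-\}=\{0,2\}$ and $\{1,3\}$ respectively. So for analytic families the only requirement is (B1): the tangency is isolated, and intersection points are born at it.

Our hypotheses are the following.
\begin{itemize}
\item[\textsf{[A]}] $f_0$ has a symmetric saddle periodic orbit $O$. Its multipliers are then $\lambda,\lambda^{-1}$, and $\lambda$ may have either sign.
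\item[\textsf{[B]}] $O$ has an orbit $\Gamma$ of homoclinic tangency, symmetric or not, which bifurcates at $\mu=0$.
\end{itemize}
Let $U$ be an open $R$-invariant neighbourhood of the contour $O\cup\Gamma\cup R\Gamma$. We consider only orbits contained in $U$, and we use the same letter for a saddle and its continuation.

Choose a smooth area element for which $|\det Df|=1$ on $O$. The \emph{Jacobian of a homoclinic orbit} $\Gamma'$ is
\[
J(\Gamma')=\prod_{z\in\Gamma'}|\det Df(z)| .
\]
The product converges, does not depend on the choice made, and satisfies $J(R\Gamma')=1/J(\Gamma')$. In the setting of \cite{DGGL18}, $J(\Gamma)=|J_1|$.

An \emph{RMD interval} is an open interval of parameters with two properties. First, the values at which $O$ has a generic quadratic homoclinic tangency are dense in it. Second, for a residual set of its values, periodic orbits of each of the six kinds accumulate on $O$.

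\subsection{The results}

The first theorem reduces any bifurcating tangency to a generic one.

\begin{theorem}\label{th1}
Assume \textsf{[A,B]}. There are non-zero values $\mu_n\to0$ at which $O$ has both a generic quadratic homoclinic tangency and a transverse homoclinic orbit.
\end{theorem}

The second one concerns smooth families and applies to each of the cases (a), (b), (c).

\begin{theorem}\label{th2}
Assume \textsf{[A,B]}. RMD intervals accumulate at $\mu=0$ in each of the following situations:
\begin{enumerate}
\item $J(\Gamma)\ne1$;
\item at $\mu=0$, $O$ has a transverse homoclinic orbit with $J\neq1$;
\item $r\le\infty$, and the family lies in a certain residual subset of the space of $C^r$ reversible families with the given $f_0$ that satisfy \textsf{[B]}.
\end{enumerate}
\end{theorem}

Item (1) contains the main theorem of \cite{DGGL18} and extends it to negative multipliers. Item (3) puts no non-conservativity condition on $f_0$. For analytic families the answer is complete.

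\begin{theorem}\label{th3}
Let the family be real analytic and satisfy \textsf{[A,B]}. Then exactly one of the following holds.
\begin{itemize}
\item[(i)] On some neighbourhood of $O\cup\Gamma\cup R\Gamma$, every $f_\mu$ with $\mu$ small preserves a positive analytic area element, which depends analytically on $\mu$.
\item[(ii)] For every choice of $U$, RMD intervals accumulate at $\mu=0$.
\end{itemize}
\end{theorem}

A \emph{symmetric cycle} consists of distinct saddle orbits $P_1,\dots,P_l$ and connecting orbits $\Gamma_i\subset W^u(P_i)\cap W^s(P_{i+1})$, $i\bmod l$, whose union is $R$-invariant.

\begin{theorem}\label{th4}
Let $f_0$ have a symmetric cycle in which a connection $\Gamma$ is a bifurcating tangency and all connections other than $\Gamma$, $R\Gamma$ are transverse. Then the conclusion of Theorem~\ref{th1} holds for some symmetric saddles $O_n$ in any given neighbourhood of the cycle. RMD intervals of such saddles accumulate at $\mu=0$ if some $P_i$ has Jacobian different from $\pm1$ for all small $\mu\neq0$. For $r\le\infty$ they also do so for a residual set of unfoldings of $f_0$.
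\end{theorem}

For cycles we do not prove an alternative as sharp as Theorem~\ref{th3}. The results above do, however, give the conjecture in the analytic topology. Consider the analytic $R$-reversible diffeomorphisms $f$ of a compact analytic surface such that $R$ and $fR$ have no isolated fixed points. Give this space its usual topology. We use only that it is finer than the $C^1$-topology and that analytic families are continuous in it. Let $\cH$ be the set of maps having either a homoclinic tangency to a symmetric saddle or a symmetric cycle with at least one tangency, however degenerate.

\begin{theorem}\label{th5}
There is a $G_\delta$ set of maps with RMD whose closure contains $\cH$. Hence RMD holds on a dense $G_\delta$ subset of every open set in which $\cH$ is dense.
\end{theorem}

\section{Preliminary geometric and analytic constructions}\label{s3}

Each map $f^jR$ is an involution that reverses $f$. A \emph{mirror} is an arc of a curve of fixed points of one of these reversors. Iterates of mirrors are mirrors, and an orbit that meets a mirror is symmetric. At a point of a mirror the derivative of its reversor has eigenvalues $1$ and $-1$. We call its two eigenlines the \emph{eigendirections}.

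A tangency is \emph{regular} if $h$ is finite and even and $\varphi_\mu(0,0)\ne0$. We meet such tangencies only when $h=2$ or $r=\omega$, so they bifurcate.

Near a mirror there are coordinates in which the reversor is $(X,Y)\mapsto(X,-Y)$. The reflection of an arc of $W^u(P)$ lies in $W^s(RP)$. This gives two facts that we use repeatedly.
\begin{itemize}
\item A regular tangency of $W^u(P)$ with a mirror is a regular tangency of $W^u(P)$ with $W^s(RP)$, of the same multiplicity.
\item If $W^u(P)$ meets a mirror and is not tangent to an eigendirection there, then it meets $W^s(RP)$ transversally at that point.
\end{itemize}

\subsection{The local map and its leaves}

Let $Q$ be any saddle orbit, of period $p$. Fix one of its points, also denoted $Q$, and let $T_0=f_\mu^{2p}$ in a small box $U_0$ around it. Take $C^r$ coordinates with $\Ws=\{y=0\}$ and $\Wu=\{x=0\}$. Then
\[
T_0(x,y)=(xA_1(x,y,\mu),\,yA_2(x,y,\mu)),\qquad 0<A_1<1<A_2,
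\]
with uniform inequalities. For a vector $(dx,dy)$ at a point off the axes put $\xi=dx/x$ and $\eta=dy/y$. Constants denoted by $C$ do not depend on $k$.

\begin{lm}\label{l1}
Let $U_0$ be small. For an orbit segment $(x_j,y_j)_{0\le j\le k}$ in $U_0$ off the axes, and any infinitesimal variation of its initial point and of $\mu$,
\begin{equation}\label{e1}
|\xi_k-\xi_0|+|\eta_k-\eta_0|\le \tfrac1{10}(|\xi_0|+|\eta_0|)+Ck|d\mu| .
\end{equation}
In particular,
\begin{equation}\label{e2}
|\eta_k|\le2|\xi_k|+O(|d\mu|)\quad\Longrightarrow\quad|\eta_0|\le4|\xi_0|+O(k|d\mu|).
\end{equation}
\end{lm}

\begin{proof}
One step adds $(d\log A_1,d\log A_2)$ to $(\xi_j,\eta_j)$. This increment is $O(|x_j\xi_j|+|y_j\eta_j|+|d\mu|)$. Since $\sum_j(|x_j|+|y_j|)\le C\operatorname{diam}U_0$, the discrete Gronwall inequality gives \eqref{e1}. The hypothesis of \eqref{e2} and \eqref{e1} give $0.7|\eta_0|\le2.3|\xi_0|+O(k|d\mu|)$.
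\end{proof}

A \emph{transversal} is a curve $\gamma=\gamma_\mu$ of one of two types: a curve crossing $\Wu$ transversally at a point other than $Q$, or a mirror through $Q$. A mirror through $Q$ is transverse to both axes, because its reversor exchanges them. It therefore has the form $y=x\kappa(x,\mu)$ with $\kappa\ne0$. For both types, $|\eta|\le2|\xi|+O(|d\mu|)$ along $\gamma$ near $\gamma\cap\Wu$.

Call a mirror \emph{good} if it meets $\Wu$ at a point where $\Wu$ is not tangent to an eigendirection. A mirror through $Q$ is good, since its eigendirections at $Q$ have slopes $\pm\kappa(0,\mu)$. On a good mirror, near $\Wu$, both eigendirections satisfy $|\eta|\le2|\xi|$. Indeed, $|\eta/\xi|$ tends to $1$ if the mirror passes through $Q$, and to $0$ otherwise.

Fix $M^+=(x^+,0)\in U_0$ with $x^+\ne0$. By the inclination lemma, for large $k$ the curve $T_0^{-k}\gamma$ contains a graph
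\[
S_k:\quad y=s_k(x,\mu)
\]
over a fixed small interval around $x^+$. We call these graphs the \emph{leaves} of $\gamma$. They tend to $0$ together with their $x$-derivatives, uniformly in $\mu$. They all lie strictly on one side of $\Ws$, and $|s_k|\le e^{-k/C}$. By \eqref{e2},
\begin{equation}\label{e3}
|\partial_xs_k|\le C|s_k|,\qquad|\partial_\mu s_k|\le C|s_k|\log(1/|s_k|).
\end{equation}

\begin{lm}\label{l2}
Let an arc $W_\mu$ have a bifurcating tangency of multiplicity $h$ with $\Ws$ at $M^+$, and let $S_k$ be the leaves of a transversal $\gamma$.
\begin{itemize}
\item[(a)] There are $k_n\to\infty$ and non-zero $\mu_n\to0$ such that $W_{\mu_n}$ has a regular tangency with $S_{k_n}$, of multiplicity at most $h$, at a point tending to $M^+$.
\item[(b)] For $\mu=0$ and large $k$, all intersections of $W_0$ with $S_k$ near $M^+$ are transverse. If $\gamma$ is a good mirror, $T_0^kW_0$ is not tangent to an eigendirection at their images.
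\end{itemize}
\end{lm}

\begin{proof}
(b) Along $W_0$ we have $|\eta/\xi|=|\varphi_tF/(\varphi F_t)|\to\infty$ as $t\to0$. By \eqref{e2}, the image under $T_0^k$ of the tangent vector at an intersection point has $|\eta|>2|\xi|$. So it is neither tangent to $\gamma$ nor an eigendirection.

(a) Near $(0,0)$ we have
\[
|\nabla\varphi|\ge C^{-1}|\varphi|^\theta\qquad\text{for some }\theta<1 .
\]
Under (B1) this is the \L ojasiewicz gradient inequality \cite{Loj}. Under (B2) it is trivial. Under (B3) it holds with $\theta=1/2$, because the origin is a non-degenerate critical point of $\varphi$.

Take a small rectangle $|t|\le t_0$, $|\mu|\le\mu_0$ on which this inequality holds and $\partial_t^h\varphi\ne0$, with $\varphi\neq0$ on the sides $t=\pm t_0$. Put
\[
\Delta_k(t,\mu)=\varphi(t,\mu)-s_k(F(t,\mu),\mu).
\]
At a zero of $\Delta_k$ we have $|\varphi|=|s_k|$. So \eqref{e3} gives $\nabla\Delta_k\ne0$ there for large $k$. The zero set is thus a compact smooth curve. It avoids the sides $t=\pm t_0$ and meets the sides $\mu=\pm\mu_0$ transversally, in $N_\pm$ points.

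Since $N_+\ne N_-$, some component has both ends on the same side. Along this component $\mu$ has an interior local extremum. There $\partial_t\Delta_k=0$ and $\partial_\mu\Delta_k\neq0$. The multiplicity of this tangency is at most $h$, because $\partial_t^h\Delta_k\ne0$. It is even, because $\mu$ has an extremum. The parameter value is non-zero by (b). Finally, $\mu_0$ may be taken arbitrarily small.
\end{proof}

Applying Lemma~\ref{l2}(a) to $f_\mu$ and to $f_\mu^{-1}$, with arcs of invariant manifolds as transversals, we obtain the following.

\begin{lm}\label{l3}
Let $P,Q,Q'$ be homoclinically related saddles, not necessarily distinct. If $W^u(P)$ and $W^s(Q)$ have a regular tangency, then $Q'$ has a regular homoclinic tangency at arbitrarily close parameter values. It is quadratic if the original one is.
\end{lm}

\subsection{Global maps and two known results}

Now take $Q=O$. Some reversor $f_\mu^jR$ fixes the chosen point of $O$. In local computations we call this reversor $R$. Let $\Sigma$ be its mirror through $O$.

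Every homoclinic orbit contains points $M^-=(0,y^-)$ and $M^+=(x^+,0)=f^q(M^-)$ in $U_0$, with $q>0$. The restriction of $f_\mu^q$ to a neighbourhood of $M^-$ is a \emph{global map} of the orbit. The global map of $\Gamma$ is denoted by $T_1$, and we put $W_\mu=T_1(\Wu)$. If $T$ is the global map of a transverse homoclinic orbit, then $T^{-1}(\Ws)$ is a transversal whose leaves lie in $W^s(O)$.

\begin{thmN}[\cite{GaS73,N74,N79,GST93}; see also \cite{PT93}]
In a $C^r$ family, $r\ge4$, let a saddle $Q$ with Jacobian less than $1$ in modulus have a generic quadratic homoclinic tangency at $\mu_*$. Then arbitrarily close to $\mu_*$ there are
\begin{itemize}
\item open intervals in which the values with a generic quadratic homoclinic tangency of $Q$ are dense;
\item values at which there is a sink passing arbitrarily close to $Q$.
\end{itemize}
All these orbits can be found in any given neighbourhood of the union of $Q$ and the orbit of tangency.
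\end{thmN}

\begin{thmMW}[Moser and Webster {\cite[Theorems 3.1 and 4.1]{MW83}}]
If $r=\omega$, there are analytic coordinates near $O$, depending analytically on $\mu$, in which
\[
R(x,y)=(y,x),\qquad f^p_\mu(x,y)=(\Lambda_1x,\Lambda_1^{-1}y),\qquad\Lambda_1=\Lambda_1(xy,\mu).
\]
\end{thmMW}

This is their convergent normal form for the pair of involutions $R$ and $Rf_\mu^p$, with $\mu$ as an additional variable fixed by both. The normalised transformation is unique, hence real, and a diagonal rescaling brings $R$ to the stated form. In these coordinates
\begin{equation}\label{e4}
T_0^k(x,y)=(\Lambda^kx,\Lambda^{-k}y),\qquad\Lambda=\Lambda_1^2(I,\mu),\qquad I=xy .
\end{equation}
The maps $f_\mu^p$, $T_0$ and $R$ preserve both $I$ and $|dx\wedge dy|$.

\section{Proof of Theorem \ref{th1}}\label{s4}

We first find regular tangencies that coexist with transverse homoclinic orbits. The position of these transverse orbits will matter in Sections~\ref{s5} and~\ref{s6}.

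\begin{lm}\label{l4}
Assume \textsf{[A,B]}. There are non-zero $\mu_n\to0$ at which $O$ has a regular homoclinic tangency of multiplicity at most $h$, and such that one of the following holds.
\begin{itemize}
\item[(I)] For each $n$, the arc $W_{\mu_n}$ meets $\Ws$ transversally at a point tending to $M^+$.
\item[(II)] The map $f_0$ has a transverse homoclinic orbit $\Gamma_0$, with global map $T$. For all large $m$, $TT_0^mT_1$ is the global map of a transverse homoclinic orbit $\Gamma_m$ of $f_0$, at a point tending to $M^-$.
\end{itemize}
\end{lm}

\begin{proof}
Lemma~\ref{l2}(a), applied to the leaves of $\Sigma$, gives regular homoclinic tangencies. If $N_+$ and $N_-$ are both positive, (I) holds.

Otherwise assume, say, $N_-=0$. For $\mu\le0$ the arc $W_\mu$ then lies on one closed side of $\Ws$, which we call the upper side. Suppose that the leaves of $\Sigma$, or the leaves of a transversal contained in $W^s(O)$, lie on the lower side. The tangencies of $W_\mu$ with these leaves can occur only for $\mu>0$. As $N_+>0$, they give (I).

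In the remaining case the leaves of $\Sigma$ lie on the upper side, so they meet $W_0$. By Lemma~\ref{l2}(b), $f_0$ has a transverse homoclinic orbit $\Gamma_0$. Let $T$ be its global map. The leaves of $T^{-1}(\Ws)$ also lie on the upper side, so they meet $W_0$, transversally by Lemma~\ref{l2}(b). This is (II).
\end{proof}

Under (B2) or (B3) the new tangencies are quadratic, and Theorem~\ref{th1} follows. Under (B1) we must still lower the multiplicity.

\begin{lm}\label{l5}
In an analytic family, let $O$ have at $\mu=0$ a regular homoclinic tangency and a transverse homoclinic orbit. Then $O$ has generic quadratic homoclinic tangencies at values of $\mu$ arbitrarily close to $0$.
\end{lm}

\begin{proof}
Use the coordinates \eqref{e4}. Write the global map of the tangency as $T_1(x,y^-+t)=(F,G)(x,t,\mu)$, where
\[
F(0,t,0)=x^++bt+\cdots,\qquad\varphi_0(t):=G(0,t,0)=dt^h+\cdots,
\]
and put $c=G_x(0,0,0)$, $e=G_\mu(0,0,0)$. The numbers $b,c,d,e$ are non-zero, and $\det DT_1(M^-)=-bc$.

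\emph{Step 1: we may assume $y^-+cx^+\ne0$.}
Let $T$ be the global map of the transverse orbit. Lemma~\ref{l2}(a) gives regular tangencies with global maps $T'=TT_0^mT_1$, where $m\to\infty$. We mark their coefficients by primes.

At such a tangency the vector $v=DT_1(0,1)$ is bounded and tangent to the leaf $S_m$. By \eqref{e3}, its components $\xi_0,\eta_0$ are bounded. By \eqref{e1}, $\xi_m$ is bounded, so $dx_m=x_m\xi_m\to0$. Since $DT_0^mv$ is tangent to the transversal $T^{-1}(\Ws)$, it tends to $0$. Hence $b'\to0$.

On the other hand, $|b'c'|=|\det DT'|$ stays away from $0$, because $\det DT_0=1$. So $|c'|\to\infty$, while $x'^+$ and $y'^-$ have non-zero limits. We replace the tangency by one of these, with $m$ large, and shift the parameter. If the new multiplicity is $2$ we are done, so let $h\ge4$.

\emph{Step 2: we may assume $d(y^-+cx^+)>0$.}
The reflected tangency has global map $RT_1^{-1}R$. For it, $x^+$ and $y^-$ are exchanged, $c$ becomes $1/c$, and $d$ becomes $-d/(cb^h)$. So $d(y^-+cx^+)$ is multiplied by $-1/(c^2b^h)<0$. One of the two tangencies has the required sign.

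\emph{Step 3: a double-round tangency.}
For large $k$ put
\[
\eps=\Lambda(0,0)^k,\qquad\delta=\eps^{1/h},\qquad t=\delta\tau,\qquad\mu=\eps\nu .
\]
All $O(\cdot)$ terms in this step are bounded together with two derivatives, for bounded values of the rescaled variables. The point $T_1(0,y^-+t)$ has $I=O(\eps)$. Hence $\Lambda^k=\eps(1+O(k\eps))=\eps(1+O(\delta^2))$ at this point, and its image under $T_0^k$ is
\[
x_k=\eps\bigl(x^++b\delta\tau+O(\delta^2)\bigr),\qquad y_k=d\tau^h+e\nu+O(\delta).
\]
Let $\nu_0=-cx^+/e$. By Step 2, the equation $d\tau^h+e\nu_0=y^-$ has a root $\tau_0\ne0$. So $y_k=y^-+s$ can be solved for $\tau=\tau(s,\nu)$ on a fixed neighbourhood of $(0,\nu_0)$. The solution has bounded derivatives, and $\tau_s$ stays away from $0$.

Apply $T_1$ once more. The resulting arc of $W^u(O)$ has $y$-coordinate
\begin{equation}\label{e5}
\Delta(s,\nu)=\varphi_0(s)+\eps\Bigl[(x^++b\delta\tau)G_1(s)+\nu G_2(s)+O(\delta^2)\Bigr],
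\end{equation}
where $G_1(s)=G_x(0,s,0)$ and $G_2(s)=G_\mu(0,s,0)$.

As $k\to\infty$, the minimum over $s$ of $\operatorname{sign}(d)\Delta/\eps$ tends uniformly to $\operatorname{sign}(d)\,e(\nu-\nu_0)$, and the minimum points tend to $0$. Hence there are $(s,\nu)\to(0,\nu_0)$ at which $\Delta=\Delta_s=0$. At these points $\Delta_\nu=\eps(e+o(1))\ne0$.

\emph{Step 4: this tangency is quadratic.}
Suppose that $\Delta_{ss}=0$ at these points for infinitely many $k$. Then $\varphi_0''(s)=O(\eps)$, so
\[
s=O(\eps^{1/(h-2)})=o(\delta),\qquad\varphi_0(s)=o(\eps\delta),\qquad\varphi_0'(s)=o(\eps\delta).
\]
By \eqref{e5}, the equations $\Delta=0$ and $\Delta_s=0$ become
\begin{align*}
c(x^++b\delta\tau)+e\nu&=o(\delta),\\
G_1'(0)(x^++b\delta\tau)+G_2'(0)\nu+bc\,\delta\tau_s&=o(\delta).
\end{align*}
Eliminating $\nu$ gives
\[
K(x^++b\delta\tau)+bc\,\delta\tau_s=o(\delta),\qquad K=G_1'(0)-cG_2'(0)/e .
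\]
If $K\ne0$, the left side tends to $Kx^+\neq0$. If $K=0$, it has exact order $\delta$. Both cases are impossible.
\end{proof}

Transverse intersections persist. So Lemmas~\ref{l4} and~\ref{l5} prove Theorem~\ref{th1}, with the addition that \emph{one of {\rm(I)}, {\rm(II)} holds for the sequence $\mu_n$ of the theorem}. \qed

\section{Proof of Theorem \ref{th2}}\label{s5}

Let $\cT$ be the set of parameters at which $O$ has a generic quadratic homoclinic tangency. Let $\cD$ be the open set of parameters at which $O$ has a transverse homoclinic orbit with $J\ne1$.

\begin{lm}\label{l6}
Arbitrarily close to any $\mu_*\in\cT$ there are parameters with a symmetric elliptic orbit and a symmetric saddle, both different from $O$ and passing arbitrarily close to $O$.
\end{lm}

\begin{proof}
Let $T_1$ be the global map of the tangency. Apply Lemma~\ref{l2}(a) to $f_\mu^{-1}$. For some large $k$ and a nearby parameter, the arc $T_1T_0^k\Sigma$ has a generic quadratic tangency with $\Ws$. Fix $k$ and apply the lemma to this arc. For suitable large $m$ and nearby parameters, $H\Sigma$ has a generic quadratic tangency with $\Sigma$, where
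\[
H=T_0^mT_1T_0^k .
\]
The corresponding point of $\Sigma\cap H^{-1}\Sigma$ is close to $O$ when $k$ is large.

Since $H$ is an iterate of $f_\mu$, we have $H^2=RH^{-1}RH$. So every $z\in\Sigma\cap H^{-1}\Sigma$ is a fixed point of $H^2$ with symmetric orbit. In coordinates where $R=\operatorname{diag}(1,-1)$, write $DH(z)=(a_{ij})$. Then
\begin{equation}\label{e6}
\det DH^2(z)=1,\qquad\operatorname{tr}DH^2(z)=2+\frac{4a_{12}a_{21}}{\det DH(z)} .
\end{equation}

At the tangency $a_{21}=0$. We claim that $a_{12}\ne0$ there if $m$ is large. Otherwise $DH$ maps both eigendirections to eigendirections. By \eqref{e2}, their images under $D(T_1T_0^k)$ then both have slopes tending to $0$ as $m\to\infty$. This is impossible, because $k$ is fixed and $T_1T_0^k$ is a diffeomorphism.

On one side of the tangency value, two points $z$ are born, with small $a_{21}$ of opposite signs. By \eqref{e6}, one is elliptic and the other is a saddle.
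\end{proof}

\begin{lm}\label{l7}
Every $\mu_*\in\cT\cap\cD$ is accumulated by RMD intervals.
\end{lm}

\begin{proof}
Let $\Gamma_0$ be a transverse homoclinic orbit with $J(\Gamma_0)\ne1$, and let $T$ be its global map. Replacing $\Gamma_0$ by $R\Gamma_0$ if necessary, assume $J(\Gamma_0)<1$.

By the Birkhoff--Smale theorem, for $\mu$ in a neighbourhood $V$ of $\mu_*$ and all large $k$, the map $TT_0^k$ has a saddle fixed point. Its orbit $Q_k$ is homoclinically related to $O$, and its distance to $O$ tends to $0$. The orbit $Q_k$ shadows $\Gamma_0$ with exponentially small error, so the modulus of its Jacobian tends to $J(\Gamma_0)$. After shrinking $V$, this modulus is less than $1$ on $V$ for all large $k$.

Fix one such $Q_k$. By Lemma~\ref{l3}, it has generic quadratic tangencies at parameters arbitrarily close to $\mu_*$. By Theorem N, there are intervals $\mathcal N\subset V$, arbitrarily close to $\mu_*$, in which such parameters are dense. By Lemma~\ref{l3} again, generic quadratic tangencies of $O$, and of every $Q_k$ with $k$ large, are dense in $\mathcal N$.

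Fix $j\ge1$ and one of the six kinds. Consider the set of $\mu\in\mathcal N$ for which an orbit of that kind, other than $O$, passes at distance less than $1/j$ from $O$. This set is open. It is also dense:
\begin{itemize}
\item for sinks, by Theorem N applied to $Q_k$ with $k$ large, and for sources, by symmetry;
\item for symmetric elliptic orbits and symmetric saddles, by Lemma~\ref{l6};
\item for the other two kinds of saddles, because of $Q_k$ and $RQ_k$.
\end{itemize}
The intersection of these countably many sets is residual in $\mathcal N$.
\end{proof}

It remains to show that $\cT\cap\cD$ accumulates at $0$. Let $\mu_n\in\cT$ be the sequence constructed in Section~\ref{s4}.

In situation (2) we have $0\in\cD$, so $\mu_n\in\cD$ for large $n$.

In situation (1), suppose first that (I) holds. The Jacobians of the transverse orbits in (I) tend to $J(\Gamma)\ne1$, so $\mu_n\in\cD$ for large $n$. If (II) holds, then $J(\Gamma_m)\to J(\Gamma)J(\Gamma_0)$. So $\Gamma_0$ or some $\Gamma_m$ has $J\ne1$, and we are in situation (2).

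For (3) we use the reversible perturbations of \cite{RQ92}:
\begin{equation}\label{e7}
f\longmapsto g\circ f\circ R\circ g^{-1}\circ R ,
\end{equation}
where $g$ is a diffeomorphism close to the identity and $R$ is the original involution. For each $j$, the families for which $\cT\cap\cD$ meets $(-1/j,1/j)$ form an open set. We show that this set is dense.

Take $\mu_n$ with $0<|\mu_n|<1/j$, and let $T$ be the global map of a transverse homoclinic orbit at $\mu_n$. For $m\gg k\gg1$, the transverse homoclinic orbit with global map $TT_0^mTT_0^kT$ is not symmetric. Indeed, a reflection in time would have to exchange its two long stays near $O$.

Let $z$ be a point of this orbit. Choose $g=g_\mu$ supported near $z$, equal to the identity unless $\mu$ is near $\mu_n$, with $g_{\mu_n}(z)=z$ and $\det Dg_{\mu_n}(z)\ne1$. The perturbation \eqref{e7} multiplies the Jacobian of the orbit by $\det Dg_{\mu_n}(z)$, so we can make this Jacobian different from $1$. The generic quadratic tangency persists. The intersection over $j$ of these open dense sets is the required residual set. \qed

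\section{Proof of Theorem \ref{th3}}\label{s6}

If (i) holds, there are no sinks in a small neighbourhood of the contour, so (ii) fails. From now on assume that (ii) fails for some $U$. We construct the invariant area.

By Lemma~\ref{l7}, the values $\mu_n\in\cT$ from Section~\ref{s4} do not belong to $\cD$ for large $n$. We work in the coordinates \eqref{e4}. For a global map $T$ put
\[
\Phi_T=\log|\det DT|,\qquad\bar I=I\circ T .
\]
At the homoclinic point, $\Phi_T=\log J$. The map $T$ preserves the area element $e^{u(I)}|dx\wedge dy|$ if and only if
\begin{equation}\label{e8}
\Psi_T:=\Phi_T-u(I)+u(\bar I)
\end{equation}
vanishes identically. If the homoclinic orbit is transverse, $(I,\bar I)$ are local coordinates near its initial point, and we write $\Phi_T=\phi_T(I,\bar I)$.

\begin{lm}\label{l8}
Fix $\mu\notin\cD$ at which $O$ has a transverse homoclinic orbit. There is an analytic germ $u$ with $u(0)=0$ such that, for the global map $T$ of every transverse homoclinic orbit,
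\[
\phi_T(a,b)=u(a)-u(b)\qquad\text{near }(0,0).
\]
\end{lm}

\begin{proof}
Let $T,T'$ be two such global maps, possibly equal. For large $k$, $T'T_0^kT$ is the global map of a transverse homoclinic orbit. During its intermediate stay near $O$, the function $I$ has a constant value $a_k\ne0$, and $a_k\to0$. This orbit has $J=1$, and $\det DT_0=1$. Therefore
\[
\phi_T(0,a_k)+\phi_{T'}(a_k,0)=0 .
\]
By analyticity, $\phi_T(0,a)=-\phi_{T'}(a,0)$ for all small $a$. Hence there is one germ $u$ such that $\phi_T(a,0)=u(a)$ and $\phi_T(0,a)=-u(a)$ for every $T$. Also $u(0)=0$.

Now consider the transverse homoclinic orbits with global maps $TT_0^mTT_0^kT$, for large $k,m$. Let $z_{km}$ be the point at which the middle passage starts, and let $(a,b)$ be its coordinates $(I,\bar I)$. The condition $J=1$ reads
\[
-u(a)+\phi_T(a,b)+u(b)=0,\qquad\text{that is,}\quad\Psi_T(z_{km})=0 .
\]
For fixed $k$, the points $z_{km}$ accumulate at an interior point of an analytic arc $\ell_k\subset T_0^kT(\Wu)$. This arc is a graph over a fixed interval of the $y$-axis. So $\Psi_T$ vanishes on $\ell_k$. The arcs $\ell_k$ are disjoint from $\Wu$ and converge to it. Hence $\Psi_T$ has a non-isolated zero on every short horizontal segment crossing $\Wu$ near the homoclinic point, and $\Psi_T\equiv0$.
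\end{proof}

Let $u_n$ be the germ given by Lemma~\ref{l8} at $\mu_n$. We claim that there is a function $u(a,\mu)$, analytic near $(0,0)$, with the following property:
\begin{itemize}
\item[$(*)$] for a fixed small box $\Pi$ around $M^-$ and all large $n$, the function $\Psi_{T_1}(\cdot,\mu_n)$ built with $u$ vanishes on a non-empty open subset of $\Pi$.
\end{itemize}

\emph{Case} (I). The difficulty here is that the coordinates $(I,\bar I)$ degenerate as $\mu_n\to0$. We use instead the coordinates $(I,t)$ near $M^-$, where $t=y-y^-$, and write $\Phi=\Phi_{T_1}$. At $\mu_n$, Lemma~\ref{l8} gives
\[
\Phi=u_n(I)-u_n(\bar I)
\]
near a point $(0,t_n)$ with $t_n\to0$. Differentiate in $I$ and in $t$, and eliminate $u_n'(\bar I)$:
\[
u_n'(I)\,\bar I_t=\Phi_I\bar I_t-\Phi_t\bar I_I .
\]
For each fixed small $I$, both sides are analytic in $t$ on an interval independent of $n$. So the identity holds on this whole interval.

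We have $\bar I(0,t,0)=x^+dt^h+\cdots$, so we can fix a small $t_0\ne0$ with $\bar I_t(0,t_0,0)\ne0$. Define $u$ by
\[
u(0,\mu)=0,\qquad\partial_Iu(I,\mu)=\Bigl(\Phi_I-\frac{\Phi_t\bar I_I}{\bar I_t}\Bigr)(I,t_0,\mu).
\]
This function is analytic near $(0,0)$, and $u(\cdot,\mu_n)=u_n$ as germs. This proves $(*)$.

\emph{Case} (II). The orbit $\Gamma_0$ is transverse for all small $\mu$. Hence $u(a,\mu):=\phi_T(a,0,\mu)$ is analytic near $(0,0)$, and $u(\cdot,\mu_n)=u_n$. By Lemma~\ref{l8} and analyticity, $\Psi_T(\cdot,\mu_n)$ vanishes on a fixed box around the initial point of $\Gamma_0$.

Fix $m$ so large that $\Gamma_m$ passes through $\Pi$ and then through this box, and put $T'=TT_0^mT_1$. For large $n$, Lemma~\ref{l8} shows that $\Psi_{T'}(\cdot,\mu_n)$ vanishes near the continuation of the initial point of $\Gamma_m$. Since $T_0$ preserves $I$ and $|dx\wedge dy|$,
\[
\Psi_{T'}=\Psi_{T_1}+\Psi_T\circ T_0^mT_1 .
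\]
This proves $(*)$.

\smallskip
In both cases $\Psi_{T_1}(\cdot,\mu_n)$ vanishes on all of $\Pi$, by analyticity. The values $\mu_n$ are non-zero and tend to $0$, so $\Psi_{T_1}$ vanishes for all small $\mu$. Thus the area element
\[
e^{u(xy,\mu)}\,|dx\wedge dy|
\]
is preserved by $T_1$. It is also preserved by $f_\mu^p$ and $R$, and hence by the global map $RT_1^{-1}R$ of $R\Gamma$.

Transport it by $f_\mu$ to neighbourhoods of the other points of $O$, and then to neighbourhoods of the finitely many remaining points of $\Gamma\cup R\Gamma$. These invariance properties say precisely that the result is well defined and $f_\mu$-invariant. This is (i). \qed

\section{Proof of Theorems \ref{th4} and \ref{th5}}\label{s7}

\subsection{Proof of Theorem \ref{th4}}

Call a saddle \emph{mirrored} if its local unstable manifold meets a good mirror. Symmetric saddles are mirrored. So is a saddle $P$ with a symmetric transverse connection to $RP$: such a connection contains a fixed point of a reversor whose derivative exchanges the two tangent lines there. The property is open in $\mu$. By the inclination lemma, it passes from $P'$ to $P$ whenever $W^u(P)$ meets $W^s(P')$ transversally.

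Let $\Gamma$ go from $P$ to $Q$. The involution $R$ reverses the cyclic order of the $2l$ orbits of the cycle and maps saddles to saddles. So exactly two of these orbits are symmetric. Going forward from $Q$, we reach a symmetric orbit before meeting $\Gamma$ or $R\Gamma$. Hence $Q$ is mirrored, and likewise $RP$.

By Lemma~\ref{l2}(a), $W^u(P)$ has a regular tangency with a mirror, and hence with $W^s(RP)$, at arbitrarily small $\mu\ne0$. If $P$ is symmetric, we apply Theorem~\ref{th1} at this parameter.

Suppose that $P$ is not symmetric. Move the tangency to $\Ws(RP)$, and consider the leaves of a good mirror of $RP$. There are two possibilities.
\begin{itemize}
\item The leaves lie on the same side of $\Ws(RP)$ as the tangent arc of $W^u(P)$. Then they meet this arc, and $P$ is mirrored by Lemma~\ref{l2}(b).
\item They lie on the other side. Then Lemma~\ref{l2}(a) gives new regular tangencies of $W^u(P)$ with $W^s(RP)$, at parameters where the old tangency has split into transverse intersections. These intersections are symmetric, since the two arcs have the form $Y=\pm\varphi(X,\mu)$ near the mirror. So $P$ is mirrored at these parameters.
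\end{itemize}

In either case we reach an arbitrarily small non-zero parameter with a regular tangency from $P$ to $RP$ and with symmetric transverse connections $RP\to P$ and $P\to RP$. Let these connections pass through mirrors $\Sigma_1$ and $\Sigma_2$.

The forward iterates of $\Sigma_1$ accumulate on $W^u(P)$, so they cut $\Sigma_2$. An intersection point is fixed by two different reversors, so its orbit $O'$ is periodic and symmetric. Half of this orbit follows the transverse cycle by construction, and the other half does so by symmetry. By the Birkhoff--Smale theorem, for high iterates $O'$ is a saddle homoclinically related to $P$ and $RP$. Lemma~\ref{l3} and Theorem~\ref{th1}, applied to $O'$, give the first assertion.

Now let $P_i$ have Jacobian different from $\pm1$. Exchanging $\Gamma$ and $R\Gamma$ if necessary, we may assume that $P_i$ lies on the transverse part of the cycle leading from $RP$ to $P$. Then $P_i$ is homoclinically related to $O'$. Transverse homoclinic orbits of $O'$ that stay near $P_i$ long enough have $J\ne1$, so Lemma~\ref{l7} applies.

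The last assertion is proved exactly as Theorem~\ref{th2}(3). \qed

\subsection{Proof of Theorem \ref{th5}}

Let $\mathcal G_j$ be the set of maps for which some open ball of radius $1/j$ meets orbits of all six kinds, with periods greater than $j$. This set is open. By compactness of the surface, every map in $\mathcal G=\bigcap_j\mathcal G_j$ has RMD. Also, $\mathcal G$ contains the residual sets in all RMD intervals. We show that $\cH\subset\overline{\mathcal G}$.

For a vector field $v$, let $f_v$ be the perturbation \eqref{e7} in which $g$ is the time-one map of $v$. On each connection of the cycle or contour, up to symmetry, choose a point $z$. For a symmetric connection choose it with $Rz=z$ or $Rz=f(z)$.

Let $v$ be supported near $z$. Then the unstable arc through $z$ is replaced by its image under $g$. If the connection is not symmetric, the stable arc through $z$ does not change. If it is symmetric, the local reversor does not change, and the stable arc is the reflection of the unstable one. The connections other than this one and its reflection are not affected.

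Thus smooth fields vary the $3$-jets of the unstable arcs at the chosen points independently. These jets are taken relative to the stable arc, or in coordinates that linearise the reversor. Their first variation is a continuous linear function of $v$, with values in a finite-dimensional space, and analytic fields are dense. So on a suitable finite-dimensional space of analytic fields, the map from $v$ to the jets is a submersion at $0$. This passage from smooth to analytic perturbations is the method of \cite{BT86}.

Let $f\in\cH$. By an arbitrarily small analytic perturbation we can therefore keep one tangency, together with its reflection, and make all other connections transverse. We can also embed the resulting map in an analytic family in which the remaining tangency satisfies (B2) or (B3):
\begin{itemize}
\item if the tangency is non-symmetric, or is a tangency with a mirror, we make it quadratic and vary the constant term;
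\item otherwise the unstable arc is $X=\chi(Y)$ and the splitting function is $\chi(Y)-\chi(-Y)$. We make $\chi'''(0)\ne0$ and vary $\chi'(0)$.
\end{itemize}
By Theorems~\ref{th1} and~\ref{th4}, $f$ is then in the closure of the set of maps $f'$ with a symmetric saddle that has a quadratic homoclinic tangency and a transverse homoclinic orbit.

As in Section~\ref{s5}, such a map $f'$ has a non-symmetric transverse homoclinic orbit. In the family $f'_{\mu v}$, consider two derivatives at $\mu=0$: that of the splitting of the tangency, and that of the Jacobian of this orbit. Each is a non-zero continuous linear functional of $v$. Choose an analytic $v$ on which neither vanishes.

For this family, all small $\mu\ne0$ belong to $\cD$, and $\cT$ accumulates at $0$ by Theorem~\ref{th1}. Lemma~\ref{l7} gives $f'\in\overline{\mathcal G}$. Hence $f\in\overline{\mathcal G}$. \qed

\section{Some examples}\label{s8}

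For analytic families, the proof of Theorem~\ref{th3} gives a test that involves only $f_0$. In the coordinates \eqref{e4}, at $\mu=0$, put
\[
\Phi(t)=\log|\det DT_1(0,y^-+t)|,\qquad\bar I(t)=I\bigl(T_1(0,y^-+t)\bigr).
\]
If (ii) fails, then $\Psi_{T_1}\equiv0$ in \eqref{e8}, so $\Phi(t)=-u(\bar I(t),0)$. Therefore \emph{if $\Phi$ is not a power series in $\bar I$ without constant term, every analytic unfolding satisfying \textsf{[B]} has RMD intervals.} Since $\bar I$ vanishes to order $h$, this gives the following sufficient conditions.
\begin{itemize}
\item In case (c): $\Phi(0)\ne0$, which is the hypothesis of \cite{DGGL18}, or $\Phi'(0)\neq0$.
\item In case (b): $\Phi'(0)\ne0$.
\item In case (a): after reparametrising so that $\bar I=\pm t^2$, the function $\Phi$ is not even. For instance, $\Phi'''(0)\ne0$ suffices.
\item For degenerate bifurcations, such as $\varphi=t^4-\mu^3$ or $\varphi=t^5-\mu^3t$: one of the derivatives $\Phi^{(j)}(0)$, $0\le j<h$, is non-zero.
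\end{itemize}

\end{document}
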